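\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\cB{{\cal B}}
\def\cK{{\cal K}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\wt{\widetilde}
\def\proof{\par{\bf Proof.} }
\def\qed{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}

\title{Four-term relations for delta-matroids by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Weight systems, that is, functions on chord diagrams subject to the $4$-term
relations, are the combinatorial counterpart of finite type invariants of knots
and links. S.~Lando and V.~Zhukov~\cite{LZ} carried these relations over to binary
delta-matroids. Their main theorem states that a function on binary delta-matroids
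satisfying the $4$-term relations yields a weight system on embedded graphs with
any number of vertices, and hence a link invariant. It rests on three facts:
the two Vassiliev moves preserve the class of binary delta-matroids; they agree with
the Vassiliev moves of embedded graphs; and the delta-matroid of an embedded graph
is binary.

In~\cite{LZ}, the first two facts are deduced from theorems of I.~Moffatt and
E.~Mphako-Banda~\cite{MMB} on handle slides. One of these is proved by a
cofactor expansion followed by a case analysis of twists, the other by a table of the
fifteen pairings of six boundary points. Partial duality~\cite{C09,CMNR} then transfers the
result to the other move. The third fact is a theorem of A.~Bouchet~\cite{Bo88,Bo89}.
A different route is due to V.~Kleptsyn and E.~Smirnov~\cite{KS} and V.~Zhukov~\cite{Z}.
It passes through the homology of a punctured surface and a bijection between
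Lagrangian subspaces and binary delta-matroids. It also uses partial duality,
and the description of one-vertex delta-matroids by intersection matrices.

The purpose of this note is to prove the three facts directly, from two observations.
First, whenever the exchange of handle ends changes a binary delta-matroid,
the delta-matroid has a presentation in which the exchange just toggles one
edge of a graph. Second, on an embedded graph both moves are governed by one
identity, which says that among three arcs painted in two colors an even
number of pairs differ in color. Bouchet's theorem then follows by a short induction
instead of being an input. The only result used without proof is Kontsevich's
theorem, which turns weight systems into link invariants, here as in the earlier proofs.
In the last subsection we also prove the statement of~\cite{LZ} that the quotient by the
$4$-term relations is a Hopf algebra, to which the Hopf algebra of chord diagrams maps.

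Several ingredients are borrowed. Lemma~\ref{lpivot} is Bouchet's~\cite{Bo88},
and its proof is Tucker's principal pivot~\cite{T}. Lemma~\ref{ltoggle} uses the standard expansion of
a symmetric determinant modulo~$2$. Toggling an edge is the first Vassiliev move for
graphs~\cite{L00}, and the conjugacy of the two moves appears in~\cite{KS,LZ}.
Treating a set system as a vector over~$\F_2$ follows R.~Brijder and
H.~J.~Hoogeboom~\cite{BH}. Simplifying a ribbon graph by slides is the classical
method of classifying surfaces, cf.~\cite{MMB}.

\section{Generalities on binary delta-matroids}

\subsection{Set systems}

A {\it set system\/} $D$ on a finite set~$E$ is a family of subsets of~$E$, called
{\it feasible}. We identify it with its indicator function $D:2^E\to\F_2$, and we write
$Xa$, $Xab$ for $X\sqcup\{a\}$, $X\sqcup\{a,b\}$. The {\it twist\/} by $T\subset E$
and the {\it product\/} of systems on disjoint sets are given by
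$$
(D*T)(U)=D(U\Delta T),\qquad (D_1D_2)(U_1\sqcup U_2)=D_1(U_1)D_2(U_2),
$$
where $\Delta$ is the symmetric difference.

Let $A$ be a symmetric $E\times E$ matrix over~$\F_2$, in other words, the adjacency matrix
of a framed graph. Put $N_A(U)=\det A[U]$, where $A[U]$ is the principal submatrix on~$U$
and the empty determinant is~$1$. A {\it binary delta-matroid\/} is a set system of the
form $N_A*T$. Twists of binary delta-matroids are binary by definition, and so are
their products: take a block diagonal matrix.

\subsection{Two lemmas on symmetric matrices}

\begin{lemma}[\cite{Bo88}]\label{lpivot}
If $F$ is any feasible set of a binary delta-matroid~$D$, then $D=N_B*F$ for some
symmetric matrix~$B$.
\end{lemma}

\proof Let $D=N_A*T$ and $S=F\Delta T$, so that $P=A[S]$ is invertible.
Exchanging the coordinates $x_e$ and $y_e$ for all $e\in S$ turns the linear system
$y=Ax$ into a system equivalent to $y=Bx$, where
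$$
A=\begin{pmatrix}P&Q\\Q^t&R\end{pmatrix},\qquad
B=\begin{pmatrix}P^{-1}&P^{-1}Q\\Q^tP^{-1}&R+Q^tP^{-1}Q\end{pmatrix}.
$$
The matrix $A[U]$ is degenerate iff $y=Ax$ has a nonzero solution $(x,y)$ with $x$ vanishing
outside~$U$ and $y$ vanishing on~$U$. The exchange turns this into the same condition for
$B$ and $U\Delta S$. Hence $N_A=N_B*S$ and $D=N_B*F$. \qed

\begin{lemma}\label{ltoggle}
Let $a\ne b$, and let $A'$ be obtained from a symmetric matrix~$A$ by adding~$1$ to the entries
$A_{ab}$ and $A_{ba}$. Then, for $X\subset E\setminus\{a,b\}$,
$$
\det A'[Xab]=\det A[Xab]+\det A[X].
$$
\end{lemma}

\proof In the expansion of a symmetric determinant over~$\F_2$, mutually inverse
permutations cancel, so only involutions remain. Those that interchange $a$ and~$b$
contribute $A_{ab}\det A[X]$, and the others do not involve $A_{ab}$ or~$A_{ba}$. \qed

\section{Embedded graphs and surgery}

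\subsection{The set system of an embedded graph}

An {\it embedded graph\/} $\Gamma$ is a surface, orientable or not, made of disks (vertices) and
of ribbons attached to them along disjoint boundary arcs. For a set~$U$ of ribbons,
$\Gamma|_U$ is the union of all the vertices and the ribbons in~$U$.
For a nonempty closed $1$-manifold~$C$, put $[C]=1\in\F_2$ if $C$ is a single circle, and $[C]=0$
otherwise. The set system of a connected graph~$\Gamma$ is defined on its set of ribbons by
$$
D_\Gamma(U)=[\partial\,\Gamma|_U].
$$
For a disconnected graph, take the product over the components.

Let $\Gamma_1\#\Gamma_2$ be obtained by gluing two connected graphs along
an arc, free of ribbon ends, in the boundary of one vertex of each. Spanning subgraphs with
$p$ and $q$ boundary circles are glued into one with $p+q-1$ circles, so
\begin{equation}\label{eglue}
D_{\Gamma_1\#\Gamma_2}=D_{\Gamma_1}D_{\Gamma_2}.
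\end{equation}

\subsection{Three arcs}

Let $I,J$ be disjoint directed arcs in~$C$. The {\it surgery\/} along them removes their
interiors and joins the initial point of each arc to the terminal point of the other.
Denote the result by~$C_{IJ}$. Attaching a ribbon to a surface along $I$ and~$J$ changes the boundary
by such a surgery; once $I$ is directed, the ribbon determines the direction of~$J$.

\begin{lemma}\label{larcs}
For any three disjoint directed arcs $I,J,K$ in~$C$,
$$
[C_{KJ}]=[C_{KI}]+[C_{IJ}].
$$
\end{lemma}

\proof A surgery along arcs in different circles merges these circles. A surgery along
arcs in one circle splits it in two if the arcs are codirected, and leaves one circle otherwise.
Thus all three terms vanish if $C$ has more than two components. If $C$ has two components,
color each arc by its component; if $C$ is connected, color each arc by its direction.
In either case a surgery gives a single circle iff its two arcs differ in color.
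Among three arcs there are $0$ or $2$ such pairs. \qed

\section{Four-term relations}

\subsection{Vassiliev moves for binary delta-matroids}

Fix distinct elements $a,b\in E$. Throughout, $X$ ranges over the subsets of $E\setminus\{a,b\}$.

\begin{definition}[\cite{LZ,MMB}]
The {\it first Vassiliev move\/} $D\mapsto D'$ (exchanging the ends of $a$ and~$b$) and the
{\it second Vassiliev move\/} $D\mapsto\wt D$ (sliding $a$ over~$b$) are defined by
\begin{align}
D'(Xab)&=D(Xab)+D(X),\label{efirst}\\
\wt D(Xa)&=D(Xa)+D(Xb),\label{esecond}
\end{align}
all other values being unchanged.
\end{definition}

These formulas show that the moves are commuting involutions, that the first is
symmetric in $a$ and~$b$, and that they act on a product through the factor containing $a$ and~$b$.
They also show that the twist by~$\{b\}$ conjugates one move into the other.
This conjugacy is the definition of the first move in~\cite{LZ};
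the explicit form~(\ref{efirst}) can be found, for example, in~\cite{DJY}.

\begin{theorem}\label{tclosed}
If $D$ is a binary delta-matroid, then so are $D'$ and $\wt D$.
\end{theorem}

\proof If no feasible set avoids both $a$ and~$b$, then $D'=D$. Otherwise take such a set~$F$ and write
$D=N_A*F$ by Lemma~\ref{lpivot}. Since $a,b\notin F$, the twist by~$F$ commutes with the
move~(\ref{efirst}), so Lemma~\ref{ltoggle} gives $D'=N_{A'}*F$.
The second move is conjugate to the first by a twist. \qed

\subsection{Vassiliev moves for embedded graphs}

Suppose that an end of a ribbon~$a$ of~$\Gamma$ is next to an end of another ribbon~$b$.
The first move, $\Gamma\mapsto\Gamma'$, carries this end of~$a$ along the vertex to the other side
of the end of~$b$. The second move, $\Gamma\mapsto\wt\Gamma$, slides it along the adjacent side of~$b$
and leaves it next to the opposite end of~$b$. Exchanging these new neighbors gives the graph~$\wt\Gamma'$.
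Both moves take place within one connected component and keep it connected.

\begin{theorem}\label{tagree}
We have $D_{\Gamma'}=(D_\Gamma)'$ and $D_{\wt\Gamma}=\wt{D_\Gamma}$.
\end{theorem}

\proof We may assume that $\Gamma$ is connected. The exchange does not affect a spanning
subgraph that misses $a$ or~$b$. The slide does not affect one that misses~$a$, and changes
one that contains both $a$ and~$b$ by a homeomorphism. So only the values in
(\ref{efirst}) and~(\ref{esecond}) have to be checked.

For either move, let $I$ and~$J$ be the attaching arcs of the moving end of~$a$ before and after
the move, and let $K$ be the attaching arc of its other end. We take the three arcs disjoint.
Direct $I$ towards the neighboring end of~$b$, and let the move carry this direction to~$J$.
Direct $K$ so that attaching~$a$ is the surgery along $K,I$. Then attaching the moved ribbon is the surgery along $K,J$.

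For the exchange, take $C=\partial\,\Gamma|_{Xb}$, so that
$C_{KI}=\partial\,\Gamma|_{Xab}$ and $C_{KJ}=\partial\,\Gamma'|_{Xab}$.
The arcs $I$ and~$J$ flank the end of~$b$ and are codirected along the vertex. The surgery along them
closes up the boundary of the vertex and joins the two sides of~$b$ to each other; that is, it detaches this end of~$b$.
A ribbon attached by one end only does not change the number of boundary circles.
Hence $[C_{IJ}]=D_\Gamma(X)$, and Lemma~\ref{larcs} is~(\ref{efirst}).

For the slide, take $C=\partial\,\Gamma|_X$, so that
$C_{KI}=\partial\,\Gamma|_{Xa}$ and $C_{KJ}=\partial\,\wt\Gamma|_{Xa}$.
Extend the directions of $I$ and~$J$ to the attaching arcs of~$b$ next to them.
The side of~$b$ used in the slide joins the initial point of the first of these arcs to the terminal
point of the second. So attaching~$b$ is the surgery along them, and they can be pushed along~$C$ onto $I$ and~$J$.
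Hence $[C_{IJ}]=D_\Gamma(Xb)$, and Lemma~\ref{larcs} is~(\ref{esecond}). \qed

Neither of the two proofs above used that $D_\Gamma$ is binary, so we can now deduce it.

\begin{theorem}[\cite{Bo88,Bo89}]\label{tbinary}
For any embedded graph~$\Gamma$, the set system $D_\Gamma$ is a binary delta-matroid.
\end{theorem}

\proof We assume $\Gamma$ connected and use induction on the number of ribbons, the case of a single disk being trivial.
The moves on set systems are involutions, so by Theorems~\ref{tclosed} and~\ref{tagree} we are free to apply
Vassiliev moves to~$\Gamma$. Take a ribbon~$e$. If it is a loop, make its ends adjacent by exchanges.
If it joins distinct vertices, slide all the other ends at one of them along~$e$, one after another.
We arrive at a graph $\Gamma_1\#\Gamma_2$, where $e$ is the only ribbon of~$\Gamma_2$.
Now apply~(\ref{eglue}). The first factor is binary by induction. The second is
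$N_{(0)}$, $N_{(1)}$ or $N_{(0)}*\{e\}$, according as $e$ is an orientable loop,
a half-twisted loop or not a loop. \qed

\subsection{Weight systems from binary delta-matroids}

A function~$f$ on isomorphism classes of binary delta-matroids {\it satisfies the $4$-term relations\/} if, extended
linearly, it vanishes on all the {\it $4$-term elements}
$$
r_{ab}(D)=D-D'-\wt D+\wt D'.
$$
This makes sense by Theorem~\ref{tclosed}. A {\it weight system\/} is a function on embedded graphs that
vanishes on all the combinations $\Gamma-\Gamma'-\wt\Gamma+\wt\Gamma'$.
A chord diagram on $k$ oriented circles thickens to an oriented embedded graph with $k$ vertices,
and for such graphs these are Vassiliev's $4$-term relations.

Kontsevich's theorem, in its form for framed links~\cite{K,LM}, states that any complex-valued function on
diagrams with $n$ chords on $k$ oriented circles satisfying the $4$-term relations is the symbol of an invariant of order at most~$n$
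of framed oriented $k$-component links. (As in~\cite{LZ}, no $1$-term relation is imposed, which is why the links are framed.)

\begin{theorem}[\cite{LZ}]\label{tmain}
If a function $f$ on binary delta-matroids satisfies the $4$-term relations, then $\Gamma\mapsto f(D_\Gamma)$ is a weight system
on all embedded graphs, orientable or not. In particular, a complex-valued $f$ determines finite type invariants of links.
\end{theorem}

\proof The value $f(D_\Gamma)$ is defined by Theorem~\ref{tbinary}. By Theorem~\ref{tagree}, the map $\Gamma\mapsto D_\Gamma$ takes
$\Gamma-\Gamma'-\wt\Gamma+\wt\Gamma'$ to $r_{ab}(D_\Gamma)$. The last assertion is now Kontsevich's theorem. \qed

\begin{example}
Let $\Gamma$ have one vertex and two noncrossing loops, an orientable loop~$a$ and a half-twisted loop~$b$.
Listing feasible sets, we get
$$
r_{ab}(D_\Gamma)=\{\emptyset,b\}-\{\emptyset,b,ab\}-\{\emptyset,a,b\}+\{\emptyset,a,b,ab\},
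$$
which is the relation of degree~$2$ found in~\cite{LZ}.
\end{example}

\subsection{Hopf algebras modulo $4$-term relations}

An element~$c$ is a {\it coloop\/} of~$D$ if it lies in every feasible set. The {\it deletion\/} $D\setminus c$ is obtained by
removing~$c$ from all feasible sets if $c$ is a coloop, and by keeping only the feasible sets that avoid~$c$ otherwise.
The following lemma is standard; we prove it for completeness.

\begin{lemma}\label{ldelete}
Deletion preserves the class of binary delta-matroids, and deletions of distinct elements of a binary delta-matroid commute.
\end{lemma}

\proof Choose a feasible set~$F$, avoiding~$c$ if possible, and write $D=N_A*F$. Then
$D\setminus c=N_{A[E\setminus c]}*(F\setminus c)$.

Sort the feasible sets by their intersection with $\{c,d\}$. Deleting $c$ and then~$d$ keeps the first nonempty class in the order
$\emptyset,\{d\},\{c\},\{c,d\}$. Deleting $d$ first interchanges the two middle classes. So we may assume that the class~$\emptyset$
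is empty while the middle ones are not, and we must show that $Yc$ is feasible iff $Yd$ is, for $Y\subset E\setminus\{c,d\}$.
Let $Yc$ be feasible and write $D=N_A*Yc$. The principal minors of~$A$ containing~$c$ but not~$d$ vanish,
so $A_{ce}=0$ for all $e\ne d$, including $e=c$. Some minor containing both $c$ and~$d$ does not vanish, so $A_{cd}=1$.
Thus $\det A[\{c,d\}]=1$, and $Yd$ is feasible. The converse is symmetric. \qed

The {\it restriction\/} $D|_U$, the result of deleting all elements outside~$U$, is therefore well defined.
Let $\cB$ be the complex vector space spanned by the isomorphism classes of binary delta-matroids, graded by~$|E|$, with the
product introduced above and the coproduct
$$
\mu(D)=\sum_{U\sqcup V=E}D|_U\otimes D|_V.
$$
The coproduct is coassociative by Lemma~\ref{ldelete}, and multiplicative because a deletion acts on just one factor of a product.
A graded bialgebra whose part of degree~$0$ is~$\C$ has an antipode, so $\cB$ is a commutative cocommutative Hopf algebra.

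A set system is {\it even\/} if the sizes of its feasible sets have the same parity. Evenness and
feasibility of~$\emptyset$ are each preserved by products, deletions and both moves. We obtain Hopf subalgebras
$\cB^e$, $\cK$ and $\cK^e$, spanned by the binary delta-matroids having the first property, the second one, and both, respectively.

\begin{theorem}[\cite{LZ}]
The quotients of $\cB$, $\cB^e$, $\cK$ and $\cK^e$ by the span of their $4$-term elements are graded commutative cocommutative
Hopf algebras. The map $\Gamma\mapsto D_\Gamma$ induces a morphism from the Hopf algebra of chord diagrams
on one circle to each of them.
\end{theorem}

\proof Since $r_{ab}(D_1)D_2=r_{ab}(D_1D_2)$, the span is a graded ideal, and the counit vanishes on it.
To see that it is a coideal, we use two remarks.
\begin{itemize}
\item[(i)] Deleting $c\ne a,b$ commutes with both moves. Indeed, each move acts by invertible linear maps separately
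on the values of~$D$ at sets containing~$c$ and at sets avoiding~$c$. In particular, it does not change whether $c$ is a coloop.
\item[(ii)] We have $D'\setminus a=\wt D\setminus a=D\setminus a$ and, by symmetry, $D'\setminus b=D\setminus b$.
Indeed, the moves alter only values at sets containing~$a$, and they alter nothing if $a$ is a coloop.
\end{itemize}
Consider the contribution of a splitting $U\sqcup V=E$ to $\mu(r_{ab}(D))$, where, say, $a\in U$.
If $b\in U$, it equals $r_{ab}(D|_U)\otimes D|_V$, by (i) for the first factor and (ii) for the second.
If $b\in V$, then by~(ii) the first move changes neither restriction, and the four terms cancel in pairs.
This proves the first assertion.

Now let $\Gamma$ be a chord diagram on one circle. The empty set is feasible in~$D_\Gamma$.
Each ribbon added to an oriented surface changes the number of boundary circles by one, so $D_\Gamma$ is even.
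Since $\emptyset$ stays feasible under deletion, no coloops arise, and $D_\Gamma|_U=D_{\Gamma|_U}$.
Thus the map respects the coproduct of chord diagrams, which is the sum over all splittings of the set of chords in two.
It respects their product, the connected sum, by~(\ref{eglue}), and the $4$-term relations by Theorem~\ref{tagree}. \qed

\end{document}
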